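\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}
\title{Impulse control and expected suprema:\\ a pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christensen and Salminen on the
optimality of threshold strategies in the impulse control of strong Markov
processes on the real line. The threshold is the level at which a certain
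function of the running maximum has mean zero. With this choice, the theorem
follows by summing one pathwise inequality over the control cycles. Excessive
functions, optional sampling and verification theorems are not needed.
\end{abstract}

\section{Introduction}

In an impulse control problem, a random system is left to itself except at a
sequence of times at which it is moved to a new state. Such models are used in
finance, see \cite{Korn}, and in forestry, where a stand is repeatedly cut down
to a base level, see \cite{A04}. They are usually solved by guessing the value
function and verifying the guess, either through quasi-variational
inequalities, see \cite{BL}, or through superharmonic functions, see
\cite{C14}. Explicit solutions for one-dimensional diffusions can be found in
\cite{Alv} and \cite{Eg}.

For processes with jumps, a useful tool comes from optimal stopping. One writes
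the reward function as
\begin{equation}\label{eq:repr}
g(x)=\E_x\big(f(M_T)\big),
\end{equation}
where $M$ is the running maximum of the process $X$ and $T$ is an independent
exponential time whose rate is the discount rate $r$, see \cite{CST} and the
references there. \cite{CS} used \eqref{eq:repr} to solve the problem
\begin{equation}\label{eq:value}
v(x)=\sup_S\E^S_x\left(\sum_{n=1}^\infty e^{-r\tau_n}g(X_{\tau_n,-})\right),
\end{equation}
in which each impulse returns the process to $0$. Their main result,
Theorem~3.9 (we use the numbering of the arXiv version), says that it is optimal
to intervene whenever $X$ reaches or exceeds a level $x^*$. The proof introduces
a one-parameter family of candidate value functions. These are shown to be
excessive by a lemma from \cite{CST}, and harmonic below a threshold by a first
passage identity. One of them is selected by a fixed point equation, and a
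verification theorem based on optional sampling completes the argument. We know
of no other proof in this generality. The long-term average analogue in
\cite{CSo} also goes through a verification theorem.

Our purpose is to prove this theorem directly, under the same assumptions. The
starting point is that the threshold solves
\begin{equation}\label{eq:root}
\E_0\big(f(M_T\vee x^*)\big)=0 .
\end{equation}
Regard discounting as killing at $T$, and give each cycle that begins before $T$
the score $f(m\vee x^*)$, where $m$ is the maximum it would reach by time $T$ if
left alone. By \eqref{eq:root}, a cycle started at $0$ has mean score zero. So
the expected total score is $\E_x(f(M_T\vee x^*))$, \emph{whatever the
strategy}. A cycle completed before $T$ scores, on average, at least the reward
paid at its end, and the one cycle still running at $T$ scores at least
$f(x^*)$. Hence no strategy earns more than $\E_x(f(M_T\vee x^*))-f(x^*)$, and
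the threshold strategy loses nothing in either estimate.

The estimate for a single cycle is a known idea. A supremum can only decrease
when its time interval is shortened, and it does not change if the interval is
cut at a first passage time. For optimal stopping this goes back to \cite{DLT};
see also \cite{BF} and, for suprema truncated at a level,
\citet[Theorem~3.1]{EM}. The same idea underlies Lemmas~2.1 and~2.2 of
\cite{CS}. Calibrating a constant so that a game becomes fair is familiar from
the proof of the Gittins index theorem in \cite{Weber}; see also the restart
problem in \cite{KV}. What we add is the form \eqref{eq:root} of the threshold
equation and the summation over all cycles at one exponential time, which
together replace the verification argument.

Section~\ref{sec:prel} describes the model and records the one consequence of
the strong Markov property that we use. The main theorem is proved in
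Subsection~\ref{sub:main}. The rest of Section~\ref{sec:main} contains two
by-products: the degenerate case, and the necessity of one of the assumptions.
Two examples follow in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

\subsection{Hunt processes}

Let $X$ be a Hunt process with infinite lifetime on $E\subseteq\R$, with law
$\Pro_x$ when started at $x$. In particular, $X$ is strong Markov and its paths
are right continuous with left limits. We assume that $0\in E$ and that
$E_+:=E\cap[0,\infty)$ is an interval of positive length. This is implicit in
\cite{CS}, where thresholds are defined by the intermediate value theorem. We
write $M_t=\sup_{s\le t}X_s$. The time $T$ is exponentially distributed with
rate $r>0$ and independent of all processes considered. Discounted quantities
are set to zero at an infinite time.

\subsection{The impulse control problem}

We use the model of \citet[Subsection~2.2]{CS}; its formal construction is in
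the appendix of \cite{C14}. A strategy $S$ consists of times
$0=\tau_0\le\tau_1\le\tau_2\le\dots$ with $\tau_n\to\infty$ almost surely. Let
$X^n$ be the process to which only the first $n-1$ impulses are applied, so that
$X^1=X$. Then $\tau_n$ is a stopping time for $X^n$, and
\[
X_{\tau_n,-}:=X^n_{\tau_n}>0,\qquad X^{n+1}_{\tau_n}=0
\qquad\text{on }\{\tau_n<\infty\}.
\]
From $\tau_{n-1}$ onwards, $X^n$ is strong Markov with the dynamics of $X$. Note
that $X^n$ keeps running after $\tau_n$. The underlying measure is denoted by
$\Pro^S_x$.

The reward $g:E_+\to\R$ is continuous and bounded from below. We put
\[
R_n:=\E^S_x\big(e^{-r\tau_n}g(X_{\tau_n,-})\big),\qquad
J_x(S):=\sum_{n=1}^\infty R_n,\qquad v(x):=\sup_S J_x(S).
\]
Thus, as in the proofs of \cite{CS}, the sum and the expectation in
\eqref{eq:value} are taken to be interchangeable. By Fubini's theorem they are,
whenever the discounted gains or the discounted losses have finite expected
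total, and this is how we read the finiteness assumption made there. We do not
need that assumption: if $\sum_nR_n$ does not converge, let $J_x(S)$ be the
upper limit of the partial sums. See also Remark~\ref{rem:series}.

For $y\in E_+$ with $y>0$, the \emph{threshold strategy} $S_y$ is given by
\[
\tau_n=\inf\{t\ge\tau_{n-1}:X^n_t\ge y\},\qquad n\ge1 .
\]
By right continuity, $X_{\tau_n,-}\ge y$, and $\tau_1>0$ almost surely when
$x=0$. So $q:=\E_0(e^{-r\tau_1})<1$, and the strong Markov property gives
$\E^{S_y}_x(e^{-r\tau_n})\le q^{n-1}$. Therefore $\tau_n\to\infty$, and the
discounted losses of $S_y$ have finite expected total.

\begin{lemma}\label{lem:markov}
Let $\varphi:E\to\R$ be measurable and bounded from below, and put
$G(x)=\E_x(\varphi(M_T))$. For every strategy $S$, every $n\ge1$ and
$\sigma\in\{\tau_{n-1},\tau_n\}$,
\[
\E^S_x\Big(\varphi\big(\sup_{\sigma\le t\le T}X^n_t\big);\ \sigma\le T\Big)
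=\E^S_x\big(e^{-r\sigma}G(X^n_\sigma)\big).
\]
\end{lemma}

\begin{proof}
Integrating over $T=\sigma+u$ turns the left-hand side into
\[
\E^S_x\Big(e^{-r\sigma}\int_0^\infty re^{-ru}\,
\varphi\big(\sup_{0\le t\le u}X^n_{\sigma+t}\big)\,du\Big).
\]
Given the past at $\sigma$, the integral has mean $G(X^n_\sigma)$ by the strong
Markov property.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Non-degenerate case}\label{sub:main}

The two assumptions of this subsection are Assumptions~3.3 and~3.7 of \cite{CS}.

\begin{assumption}\label{ass:f}
We have $g(0)\le0$, and \eqref{eq:repr} holds on $E_+$ with a continuous
function $f:E_+\to\R$. This function attains its minimum at a point $\un x$ with
$f(\un x)<0$, is strictly increasing to the right of $\un x$, and is eventually
positive. If $g(0)=0$, then $\un x>0$.
\end{assumption}

Let $\ov x$ be the zero of $f$ to the right of $\un x$.

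\begin{lemma}\label{lem:root}
Under Assumption~\ref{ass:f}, the function $k(y):=\E_0(f(M_T\vee y))$ has
exactly one zero $x^*$ in $[\un x,\ov x]$, and $x^*>0$.
\end{lemma}

\begin{proof}
For $y\in[\un x,\ov x]$ we have $f(\un x)\le f(M_T\vee y)\le f(M_T)^+$, so $k$
is continuous by dominated convergence. Also $k(\un x)\le g(0)\le0\le k(\ov x)$,
because $f$ is minimal at $\un x$ and nonnegative from $\ov x$ onwards. Hence a
zero exists. It is unique: for $\un x\le y<z$, the difference
$f(M_T\vee z)-f(M_T\vee y)$ is nonnegative, and it is positive on $\{M_T<z\}$,
an event of positive $\Pro_0$-probability by right continuity. Finally, $x^*=0$
would give $\un x=0$ and $g(0)=k(0)=0$, which is excluded.
\end{proof}

Put $\hat c:=-f(x^*)$ and $\hat f:=f+\hat c$. These are the objects of
\cite{CS}. Indeed, for $y\in[\un x,\ov x]$ and $c=-f(y)$,
\begin{equation}\label{eq:dictionary}
\E_x\big(f(M_T)+c;\ M_T\ge y\big)=\E_x\big(f(M_T\vee y)\big)+c .
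\end{equation}
So the equation $c=\E_0(f(M_T)+c;\,M_T\ge y)$, which defines $\hat c$ and $x^*$
there, is the equation $k(y)=0$.

\begin{assumption}\label{ass:sign}
$\E_x\big(\hat f(M_T);\,M_T\le x^*\big)\le0$ for all $x\in(0,\un x)$.
\end{assumption}

\begin{thm}[\citealp{CS}, Theorem~3.9]\label{thm:main}
Under Assumptions~\ref{ass:f} and~\ref{ass:sign}, the threshold strategy
$S_{x^*}$ is optimal for every $x\in E$, and
\[
v(x)=\E_x\big(f(M_T\vee x^*)\big)-f(x^*)
=\E_x\big(\hat f(M_T);\ M_T\ge x^*\big).
\]
\end{thm}

\begin{proof}
The two expressions agree by \eqref{eq:dictionary}. Let
\[
\varphi(m):=f(m\vee x^*),\qquad G(x):=\E_x\big(\varphi(M_T)\big).
\]
Then $\varphi$ is non-decreasing, $\varphi\ge f(x^*)$, and $G(0)=0$. For $x>0$,
\begin{equation}\label{eq:gG}
g(x)-G(x)=\E_x\big(\hat f(M_T);\ M_T\le x^*\big)\le0,
\quad\text{with equality if }x\ge x^*.
\end{equation}
For $x<\un x$ this is Assumption~\ref{ass:sign}. For $x\ge\un x$ it holds
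because $M_T\ge x$, $\hat f\le0$ on $[\un x,x^*]$, and $\hat f(x^*)=0$.

Fix $x\in E$ and a strategy $S$, and put
\[
A_n:=\varphi\big(\sup_{\tau_{n-1}\le t\le T}X^n_t\big)\mathbf 1_{\{\tau_{n-1}\le T\}},
\qquad
B_n:=\varphi\big(\sup_{\tau_n\le t\le T}X^n_t\big)\mathbf 1_{\{\tau_n\le T\}} .
\]
Since $\varphi$ is non-decreasing and $\varphi\ge f(x^*)$, on every path
\begin{equation}\label{eq:path}
B_n+f(x^*)\mathbf 1_{\{\tau_{n-1}\le T<\tau_n\}}\le A_n .
\end{equation}
All terms are bounded from below. By Lemma~\ref{lem:markov} and \eqref{eq:gG},
\begin{gather*}
\E^S_x(A_1)=G(x),\qquad
\E^S_x(A_n)=G(0)\,\E^S_x(e^{-r\tau_{n-1}})=0\quad(n\ge2),\\
\E^S_x(B_n)=\E^S_x\big(e^{-r\tau_n}G(X_{\tau_n,-})\big)\ge R_n .
\end{gather*}
Summing \eqref{eq:path} over $n\le N$ and taking expectations, we get
\begin{equation}\label{eq:sum}
\sum_{n=1}^N R_n+f(x^*)\,\Pro^S_x(T<\tau_N)\le G(x).
\end{equation}
As $\tau_N\to\infty$, it follows that $J_x(S)\le G(x)-f(x^*)$.

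Now let $S=S_{x^*}$. Then $X^n<x^*$ on $[\tau_{n-1},\tau_n)$ and
$X^n_{\tau_n}\ge x^*$. So $A_n=f(x^*)$ if $\tau_{n-1}\le T<\tau_n$, and
$A_n=B_n$ if $\tau_n\le T$. Thus \eqref{eq:path} is an equality. Moreover,
$\E^S_x(B_n)=R_n$ by the equality case of \eqref{eq:gG}. Hence \eqref{eq:sum} is
an equality, and $J_x(S_{x^*})=G(x)-f(x^*)$.
\end{proof}

\begin{remark}\label{rem:series}
Inequality \eqref{eq:sum} needs no integrability condition on $S$. One may also
read \eqref{eq:value} as the expectation of a series that is summed pathwise and
converges only conditionally. The theorem then still follows from
\eqref{eq:sum}, provided that the resulting value $v(0)$ is finite. Indeed,
after the $N$-th impulse the controller faces the problem started at $0$, so the
terms with $n>N$ contribute at most $v(0)\,\E^S_x(e^{-r\tau_N})$, which tends to
zero.
\end{remark}

\subsection{Degenerate case}

The same inequality covers the case in which the threshold collapses to $0$.

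\begin{thm}[\citealp{CS}, Theorem~3.1]
Let $g(0)=0$, and let \eqref{eq:repr} hold on $E_+$ with a non-decreasing
function $f$ that is continuous at $0$. Then, for all $x\in E$,
\[
v(x)=\E_x\big(f(M_T)-f(0);\ M_T\ge0\big)
=\lim_{\epsilon\downarrow0}J_x(S_\epsilon).
\]
\end{thm}

\begin{proof}
Write $G_y(x)=\E_x(f(M_T\vee y))$, so that the middle expression is
$G_0(x)-f(0)$. We have $G_0=g$ on $E_+$ and $G_0(0)=0$. So the derivation of
\eqref{eq:sum} applies with $0$ in place of $x^*$ and gives
$v(x)\le G_0(x)-f(0)$.

Next take $\epsilon$ in place of $x^*$, and $S=S_\epsilon$. As before,
\eqref{eq:path} is an equality and $\E^S_x(B_n)=R_n$. This time
$\E^S_x(A_n)\ge0$ for $n\ge2$, because $G_\epsilon(0)\ge G_0(0)=0$. Summation
gives $J_x(S_\epsilon)\ge G_\epsilon(x)-f(\epsilon)\ge G_0(x)-f(\epsilon)$, and
we let $\epsilon\downarrow0$.
\end{proof}

\subsection{On Assumption \ref{ass:sign}}

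Sufficient conditions for Assumption~\ref{ass:sign} are given in
\citet[Subsection~3.3]{CS}. The assumption itself cannot be weakened.

\begin{proposition}
Under Assumption~\ref{ass:f}, the strategy $S_{x^*}$ is optimal for every
starting point if and only if Assumption~\ref{ass:sign} holds.
\end{proposition}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. The identity
$J_x(S_{x^*})=G(x)+\hat c$ was obtained without Assumption~\ref{ass:sign}. If
that assumption fails at $x$, then $g(x)>G(x)$. An immediate impulse followed by
$S_{x^*}$ then earns $g(x)+J_0(S_{x^*})=g(x)+\hat c>J_x(S_{x^*})$.
\end{proof}

\section{Examples}\label{sec:ex}

We solve two problems from \citet[Section~4]{CS} by means of \eqref{eq:root}.

\subsection{Power reward for geometric L\'evy processes}

Let $X$ be a L\'evy process and $g(x)=e^{bx}-K$, where $b>0$, $K>1$ and
$1/a:=\E_0(e^{bM_T})<\infty$. Then $f(x)=ae^{bx}-K$ satisfies
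Assumption~\ref{ass:f} with $\un x=0$, so Assumption~\ref{ass:sign} is void. The
optimal threshold and the value function are given by
\[
\E_0\big(e^{b(M_T\vee x^*)}\big)=K\,\E_0\big(e^{bM_T}\big),\qquad
v(x)=a\,\E_x\big((e^{bM_T}-e^{bx^*})^+\big).
\]

\subsection{Power reward for spectrally negative L\'evy processes}

Let $X$ be a spectrally negative L\'evy process with non-monotone paths. Under
$\Pro_0$, the maximum $M_T$ is exponentially distributed with some rate
$\theta>0$, see \citet[Chapter~8]{Kyp}. For $g(x)=x^m$ with $m\ge2$, integration
by parts shows that $f=g-g'/\theta$ satisfies \eqref{eq:repr}, and
Assumption~\ref{ass:f} holds with $\un x=(m-1)/\theta$. For $y\ge0$ and
$x\le y$, lack of memory gives
\[
\E_x\big(f(M_T\vee y)\big)=f(y)+e^{-\theta(y-x)}g'(y)/\theta .
\]
Hence \eqref{eq:root} becomes
\[
\theta x^*=m\big(1-e^{-\theta x^*}\big),
\]
and $G(x)=\hat c\,(e^{\theta x}-1)$ for $x\le x^*$. From $G(x^*)=g(x^*)$ we get
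$\hat c=h(x^*)$, where $h(x)=x^m/(e^{\theta x}-1)$. The derivative $h'$ has the
sign of $m(1-e^{-\theta x})-\theta x$. This concave function vanishes at $0$ and
$x^*$, so $h$ increases on $(0,x^*]$. Therefore $g\le G$ on that interval, and
Assumption~\ref{ass:sign} holds. By Theorem~\ref{thm:main},
\[
v(x)=\begin{cases}\hat c\,e^{\theta x},&x<x^*,\\ x^m+\hat c,&x\ge x^*.\end{cases}
\]
For standard Brownian motion with $r=1/2$ and $m=2$, we have $\theta=1$ and
$x^*\approx1.59$, in agreement with \cite{CS}.

\end{document}
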